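\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\title[Matrix units and prime separation]{A counterexample to prime separation\\
built from matrix units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cimpri\v{c} proved that a free algebra on uncountably many generators
over a field has a semiprime left ideal \(I\) that omits a free
generator contained in all prime left ideals above \(I\). We give a
short proof with a different left ideal, defined by substituting
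matrix units for the generators and asking that the row sums vanish.
The proof consists of one application of the pigeonhole principle and
one matrix identity. The same construction gives a semiprime left
ideal of a locally finite-dimensional algebra that is not an
intersection of prime left ideals.
\end{abstract}

\maketitle

\section{Introduction}

The semiprime two-sided ideals of a ring are exactly the intersections
of its prime two-sided ideals. Following Cimpri\v{c}
\cite{CimpricRings}, a ring is called \emph{prime-separated} when the
same is true for left ideals. He established this property for PI
rings and for rings with the ascending chain condition on semiprime
two-sided ideals \cite[Theorems~A and~C]{CimpricRings}, and then found
that free algebras on uncountable sets do not have it
\cite{CimpricExample}. We give a simpler proof of the last result.

Rings and algebra homomorphisms are unital, finite sets count as
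countable, and \(\N=\{0,1,2,\ldots\}\). Let \(A\) be a ring. A left
ideal \(P\ne A\) is \emph{prime} if \(aAb\not\subseteq P\) for all
\(a,b\in A\setminus P\). A left ideal \(I\) is \emph{semiprime} if
\(aAa\not\subseteq I\) for all \(a\in A\setminus I\). For right
ideals, these notions were studied by Dauns \cite{Dauns} and Hansen
\cite{Hansen}.

\begin{theorem}[{Cimpri\v{c} \cite[Theorem~1.1]{CimpricExample}}]\label{main}
For every field \(k\) and every uncountable set \(X\), the free algebra
\(A=k\langle X\rangle\) has a semiprime left ideal \(I\) and a
generator \(t\in X\setminus I\) that belongs to every prime left ideal
containing \(I\).
\end{theorem}

The hypothesis on \(X\) cannot be weakened, because countably generated
algebras are prime-separated \cite[Corollary~1.3]{CimpricExample}. We
neither use nor reprove that result.

In \cite[Section~2]{CimpricExample} the left ideal is given by
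generators, and most of the work goes into showing that certain
elements lie outside it. This is done with a grading by a free monoid,
a linear retraction that determines the left ideal on suitable finite
alphabets, and an auxiliary module for each element to be tested. Our
left ideal is defined by vanishing conditions in explicit
representations. Membership is tested by multiplying matrix units, and
none of these three steps is needed. The proof in
Section~\ref{sec:counterexample} starts from the definitions above and
quotes no other result of ring theory.

Two earlier ideas enter the argument. The final count follows the
pattern of \cite[Proposition~2.3]{CimpricExample}: there are countably
many families of elements, and a prime left ideal above \(I\) can omit
at most one member of each. We produce such families from injections
of countable subsets of an uncountable set into \(\N\). This is the
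device behind Ulam's matrix \cite{Ulam}.

An algebra over a field is \emph{locally finite-dimensional} if its
finitely generated subalgebras have finite dimension. Working with
matrix units also gives the following, which is proved in
Section~\ref{sec:locally-finite}.

\begin{corollary}\label{cor:locally-finite}
Over every field there is a locally finite-dimensional algebra,
generated by \(\aleph_1\) elements, that is not prime-separated.
\end{corollary}

In particular, the theorem for PI rings does not extend to algebras
whose finitely generated subalgebras are PI.

\section{The counterexample}\label{sec:counterexample}

Fix a field \(k\) and an uncountable set \(X\), and put
\(A=k\langle X\rangle\). Countably many letters will act as fixed
matrix units, and these will suffice to test semiprimeness. Each of the
other letters will act as a matrix unit in the top row whose column is
allowed to vary.

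\subsection{The left ideal}

Let \(R\) be the algebra of \(\N\times\N\) matrices over \(k\) with
finitely many nonzero entries in each row, and let \(E_{ij}\) be its
matrix units. It acts on the space \(k^{\N}\) of all column vectors.
Write \(\one=(1,1,\ldots)^{\mathsf T}\), so that \(T\one\) is the
vector of row sums of \(T\in R\).

Choose distinct letters \(x_{ij}\in X\) for \(i,j\in\N\), and put
\(t=x_{00}\). The remaining letters form an uncountable set \(Y\).
Each function \(g\colon Y\to\N\) determines a \(k\)-algebra
homomorphism \(\varphi_g\colon A\to R\) by
\[
 \varphi_g(x_{ij})=E_{ij}\quad(i,j\in\N),\qquad
 \varphi_g(y)=E_{0,g(y)}\quad(y\in Y).
\]
Every letter is sent to a matrix unit whose row index does not depend
on \(g\). We call this index the \emph{row} of the letter.

For a countable set \(D\subseteq Y\), put
\[
 I_D=\{a\in A:\ \varphi_g(a)\one=0
 \text{ for every \(g\colon Y\to\N\) that is injective on \(D\)}\}.
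\]
Let \(I\) be the union of the sets \(I_D\) over all countable
\(D\subseteq Y\).

\begin{lemma}\label{basic}
The set \(I\) is a left ideal, and each countable subset of \(I\) lies
in a single \(I_D\). Moreover, \(t\notin I\), and \(y-t\in I\) for all
\(y\in Y\).
\end{lemma}

\begin{proof}
Each \(I_D\) is a left ideal, and \(D\subseteq D'\) implies
\(I_D\subseteq I_{D'}\). A countable union of countable sets is
countable, so the first two assertions follow. For all \(g\) and \(y\)
we have
\[
 \varphi_g(y)\one=\varphi_g(t)\one=(1,0,0,\ldots)^{\mathsf T}.
\]
Thus \(y-t\in I\). For each countable \(D\) some \(g\) is injective on
\(D\), so \(t\notin I_D\).
\end{proof}

\subsection{Prime left ideals containing \texorpdfstring{\(I\)}{I}}

\begin{proposition}\label{prime}
If \(P\supseteq I\) is a prime left ideal of \(A\), then \(t\in P\).
\end{proposition}

\begin{proof}
Suppose \(t\notin P\), and let \(y\in Y\). Since \(y-t\in P\), we also
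have \(y\notin P\), so \(yAt\not\subseteq P\). Words span \(A\), so
there is a word \(w_y\), possibly empty, with
\[
 a_y=y\,w_y\,t\notin P .
\]
Let \(n(y)\) be the row of the second letter of the word \(a_y\). The
product of matrix units \(\varphi_g(a_y)\) begins with
\(E_{0,g(y)}E_{n(y),j}\) for some \(j\). Hence
\begin{equation}\label{vanishing}
 \varphi_g(a_y)=0\qquad\text{whenever }g(y)\ne n(y).
\end{equation}

As \(Y\) is uncountable, there are distinct \(y,z\in Y\) with
\(n(y)=n(z)\). A function \(g\) that is injective on \(\{y,z\}\) cannot
take this common value at both \(y\) and \(z\). By~\eqref{vanishing},
\(\varphi_g\) then kills \(a_y\) or \(a_z\), and so it kills
\(a_yAa_z\). Therefore
\[
 a_yAa_z\subseteq I_{\{y,z\}}\subseteq P .
\]
Since \(a_y,a_z\notin P\), this contradicts the primeness of \(P\).
\end{proof}

\subsection{Semiprimeness}

\begin{proposition}\label{semiprime}
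If \(a\in A\) and \(aAa\subseteq I\), then \(a\in I\).
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}, the countably many elements \(ax_{ij}a\) lie in a
single \(I_D\). Let \(g\) be injective on \(D\), and put
\(T=\varphi_g(a)\) and \(v=T\one\). For all \(i,j\in\N\) we have
\(TE_{ij}v=\varphi_g(ax_{ij}a)\one=0\). The \(j\)th coordinate of this
vector is \(T_{ji}v_j\). Summing over the finitely many \(i\) with
\(T_{ji}\ne0\) gives
\[
 0=\sum_i T_{ji}v_j=v_j^2 .
\]
Thus \(v=0\). This holds for every \(g\) that is injective on \(D\), so
\(a\in I_D\).
\end{proof}

Together, Lemma~\ref{basic} and Propositions~\ref{prime}
and~\ref{semiprime} prove Theorem~\ref{main}.

\subsection{Remarks on the proof}

\begin{remark}[The size of \(Y\)]
Only the choice of \(y\) and \(z\) in Proposition~\ref{prime} requires
\(Y\) to be uncountable. For any \(Y\), the proper left ideals
\(P_g=\{a\in A:\varphi_g(a)\one=0\}\) are prime. Indeed, if the \(j\)th
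coordinate of \(\varphi_g(b)\one\) is nonzero, then \(ax_{ij}b\in P_g\)
forces the \(i\)th column of \(\varphi_g(a)\) to vanish. So every
\(I_D\) is an intersection of prime left ideals, and the property is
lost only on passing to the union. If \(Y\) were countable, that union
would be \(I_Y\).
\end{remark}

\begin{remark}[Other scalars]
If \(k\) is any nonzero commutative ring, take the entries of the
matrices in a residue field of \(k\). The proof then applies unchanged,
and gives the negative half of \cite[Corollary~1.4]{CimpricExample}.
\end{remark}

\section{Locally finite-dimensional algebras}\label{sec:locally-finite}

We keep the notation of Section~\ref{sec:counterexample} and divide out
the common kernel of the representations.

\begin{proof}[Proof of Corollary~\ref{cor:locally-finite}]
Take \(|X|=\aleph_1\), and put \(K=\bigcap_g\ker\varphi_g\) and
\(B=A/K\). Since \(K\subseteq I\), the left ideal \(I/K\) of \(B\) is
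semiprime and omits \(t+K\). The preimage of a prime left ideal of
\(B\) containing \(I/K\) is a prime left ideal of \(A\) containing
\(I\), so it contains \(t\) by Proposition~\ref{prime}. Hence \(B\) is
not prime-separated.

A product of matrix units is zero if two adjacent factors have product
zero. Otherwise it is the matrix unit with the row of the first factor
and the column of the last. The class in \(B\) of a nonempty word is
therefore determined by its first letter, its last letter, and the set
of ordered pairs of letters that are adjacent in it. For words in a
fixed finite alphabet these data take finitely many values. So finitely
many letters generate a finite-dimensional subalgebra of \(B\), and
every finitely generated subalgebra of \(B\) lies in one of these.
\end{proof}

\end{document}
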